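\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, ytableau, float, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathsf{E}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\eps}{\varepsilon}

\title[An elementary proof of hook number inequalities]{An elementary proof of the hook number inequalities for odd and distinct partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Craig, Dawsey, and Han proved that for each $h\geq 2$, the number of hooks of length $h$ in the partitions of $n$ into odd parts, divided by the corresponding number for distinct parts, tends to a limit greater than $1$. We give a short elementary proof, in which Euler's identity is the only partition theorem assumed. A counting argument takes the place of the circle method and Euler--Maclaurin summation. The leading constants appear as integrals of finite geometric series, from which the inequality can be read off. We also recover the asymptotic formulas for the two hook counts and the limiting value $\log(4)/\log(3)$ of the bias.
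\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A {\it partition} of $n$ is a weakly decreasing sequence $\lambda=(\lambda_1,\dots,\lambda_\ell)$ of positive integers, its {\it parts}, with sum $n$. Its {\it Ferrers diagram} has $\lambda_i$ boxes in row $i$, aligned on the left. The {\it arm} of a box consists of the boxes to its right, and the {\it leg} consists of those below it. Counting the arm, the leg, and the box itself gives the {\it hook number}, or {\it hook length}, of the box; see Figure \ref{fig:hooks}. Hook numbers determine the degrees of the irreducible characters of the symmetric groups, and they have been widely studied as partition statistics. General background on partitions can be found in \cite{Andrews}.

\begin{figure}[H]
\centering
\begin{ytableau} 8&6&5&2&1 \\ 5&3&2 \\ 4&2&1 \\ 1 \end{ytableau}
\caption{{\small The diagram of $(5,3,3,1)$, filled with its hook numbers}}
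\label{fig:hooks}
\end{figure}

Euler's identity
\begin{equation}\label{eq:euler}
\sum_{n\geq0}Q(n)q^n:=\prod_{k\geq1}(1+q^k)=\prod_{k\text{ odd}}\frac1{1-q^k}
\end{equation}
says that one number $Q(n)$ counts both the partitions of $n$ into distinct parts and those into odd parts. Let $a_h(n)$ be the total number of boxes with hook number $h$ in the partitions of $n$ into odd parts, and let $b_h(n)$ be the same total for distinct parts. Andrews \cite{A} showed that $b_1(n)\geq a_1(n)$. The two families contain equally many boxes, so this excess has to be made up at other hook lengths. Ballantine, Burson, Craig, Folsom, and Wen \cite{BBCFW} predicted that every other length eventually favors odd parts. We give their conjecture in the form considered in \cite{CDH}.

\begin{conjecture}\label{conj}
For each integer $h\geq2$:
\begin{itemize}
\item[(1)] the inequality $a_h(n)\geq b_h(n)$ holds for all $n$ beyond some threshold $N_h$;
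\item[(2)] the limit $\gamma_h:=\lim_{n\to\infty}a_h(n)/b_h(n)$ exists and exceeds $1$.
\end{itemize}
\end{conjecture}

Clearly (2) implies (1). The cases $h=2,3$ were settled in \cite{BBCFW}, and the general case is the main theorem of Craig, Dawsey, and Han \cite{CDH}.

\begin{theorem}[Craig--Dawsey--Han]\label{thm:main}
Both parts of Conjecture \ref{conj} hold for every $h\geq2$.
\end{theorem}

The proof in \cite{CDH} estimates generating functions near $q=1$ by Euler--Maclaurin summation, and then extracts their coefficients by Wright's circle method and the modularity of the eta function. The resulting constants are double binomial sums, which are compared through a series of summation identities. Later work on other families of partitions, such as \cite{BDG,Cos,DKKY,Kim}, also proceeds through asymptotic analysis of generating functions. We know of no other proof of Theorem \ref{thm:main} for general $h$.

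Here we prove the theorem by elementary means. The point is that a ratio can be computed without knowing how fast its terms grow. We measure both hook counts against
\[
S(n):=Q(0)+Q(1)+\dots+Q(n).
\]
The answers involve the polynomials
\begin{equation}\label{eq:u}
u_k(p):=\sum_{i=0}^{k}(-p)^i=\frac{1-(-p)^{k+1}}{1+p}\qquad(k\geq-1).
\end{equation}

\begin{theorem}\label{thm:asymp}
For each $h\geq1$ we have $a_h(n)\sim\alpha_hS(n)$ and $b_h(n)\sim\beta_hS(n)$ as $n\to\infty$, where $\alpha_h$ and $\beta_h$ are the positive constants
\begin{equation}\label{eq:constants}
\alpha_h:=\frac12\int_0^1\bigl(u_{h-1}(p)+u_{h-2}(p)\bigr)\,dp,
\qquad
\beta_h:=\int_0^{1/2}\frac{u_{h-1}(p)}{1-p}\,dp.
\end{equation}
\end{theorem}

Thus $\gamma_h$ exists and equals $\alpha_h/\beta_h$. The integrals determine the relative order of all these limits, which gives a slightly sharper form of \cite[Theorem 1.6]{CDH}.

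\begin{theorem}\label{thm:ineq}
The limits $\gamma_h$ satisfy
\[
1<\gamma_3<\gamma_5<\gamma_7<\dots<\frac{\log(4)}{\log(3)}<\dots<\gamma_6<\gamma_4<\gamma_2,
\]
and they converge to $\log(4)/\log(3)$.
\end{theorem}

Theorems \ref{thm:asymp} and \ref{thm:ineq} together contain Theorem \ref{thm:main}. If we also quote the classical asymptotic formula for $Q(n)$, which is used nowhere else, we recover \cite[Theorems 1.4 and 1.5]{CDH}.

\begin{corollary}\label{cor:growth}
Put $M(n):=\dfrac{3^{1/4}}{2\pi n^{1/4}}e^{\pi\sqrt{n/3}}$. For each $h\geq1$ we have
\[
a_h(n)\sim\alpha_hM(n),\qquad b_h(n)\sim\beta_hM(n).
\]
The number $\alpha_h$ is rational. The number $\beta_h$ is rational for even $h$ and lies in $\log(2)+\mathbb Q$ for odd $h$.
\end{corollary}

Section \ref{sec:gf} obtains the generating functions by reading hooks off the boundary of the diagram. Section \ref{sec:prelim} proves two simple facts about $Q(n)$, and Section \ref{sec:asymp} uses them to prove Theorem \ref{thm:asymp}. Theorem \ref{thm:ineq} and Corollary \ref{cor:growth} are proved in Section \ref{sec:constants}. Section \ref{sec:final} gives a probabilistic interpretation and some questions.

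\section{Generating Functions}\label{sec:gf}

All series in $q$ are formal. We write $(y;q)_L:=\prod_{i=0}^{L-1}(1-yq^i)$, so that the series \eqref{eq:euler} is $(-q;q)_\infty$. Call a rational function {\it admissible} if it has the form
\[
F(q,x)=\frac{x\,P(q,x)}{(-xq;q)_L}\qquad\text{with } P\in\mathbb Z[q,x] \text{ and } 0\leq L<\infty.
\]
Sums and differences of admissible functions are admissible. For admissible $F$, define integers $[F]_n$ by
\begin{equation}\label{eq:bracket}
\sum_{n\geq0}[F]_n\,q^n:=(-q;q)_\infty\sum_{m\geq0}F(q,q^m).
\end{equation}
This makes sense because the power series $F(q,q^m)$ is divisible by $q^m$. Both hook counts have generating functions of this form, and we will need to know $F$ only at $q=1$.

\begin{theorem}\label{thm:gf}
For each $h\geq1$ there are admissible functions $A_h$ and $B_h$ such that $a_h(n)=[A_h]_n$ and $b_h(n)=[B_h]_n$ for all $n$, and
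\begin{align*}
A_h(1,x)&=x^2\bigl(u_{h-1}(1-x^2)+u_{h-2}(1-x^2)\bigr),\\
B_h(1,x)&=\frac{x}{1+x}\,u_{h-1}\Bigl(\frac{x}{1+x}\Bigr).
\end{align*}
\end{theorem}

As in \cite{CDH}, which follows Bessenrodt and Han \cite{BH}, we count hooks one column at a time. However, we sort them by their boundary words rather than by arm and leg length. This encoding is classical. Its link with sequences of ones and twos also underlies Straub's fixed-perimeter analogue of Euler's identity \cite{Straub}; see Fu and Tang \cite{FT}.

\begin{proof}
Give a sequence of $s$ ones and $t$ twos the weight $(1-p)^sp^t$, and let $v_k$ be the total weight of all such sequences with sum $k$. Then $v_{-1}=0$, $v_0=1$, and removing the first term gives $v_k=(1-p)v_{k-1}+pv_{k-2}$ for $k\geq1$. Hence $v_k-v_{k-1}=-p(v_{k-1}-v_{k-2})=(-p)^k$, and so
\begin{equation}\label{eq:walk}
v_k=u_k(p)\qquad(k\geq-1).
\end{equation}

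Now let $\lambda$ have $f_k$ parts equal to $k$. Following the boundary of its diagram east and north from the lower left corner spells the word
\[
\E\,\N^{f_1}\,\E\,\N^{f_2}\,\E\,\N^{f_3}\cdots.
\]
The $j$th $\E$ is the bottom edge of column $j$, and each $\N$ is the right edge of a row. A column and a row share a box exactly when the $\E$ of the column precedes the $\N$ of the row. Between these two letters there is one $\E$ for each box of the arm and one $\N$ for each box of the leg. So the hooks of length $h$ in column $r+1$ correspond to the strings of consecutive letters $\E w\N$, with $w$ of length $h-1$, that start at the $(r+1)$st $\E$. For example, the word of Figure \ref{fig:hooks} begins $\E\N\E\E\N\N\E\E\N$, and its first six letters give the $5$ in the first column.

Fix $r\geq0$ and a word $w$ of length $h-1$, and write $\E w\N=\E\N^{e_1}\cdots\E\N^{e_L}$, where $e_L\geq1$. This string occurs at the $(r+1)$st $\E$ if and only if
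\begin{equation}\label{eq:occur}
f_{r+i}=e_i\quad(1\leq i<L)\qquad\text{and}\qquad f_{r+L}\geq e_L.
\end{equation}
In each family, we find the generating function of the partitions satisfying \eqref{eq:occur} and sum it over $r$ and $w$.

\medskip
\underline{Distinct parts}. Put $r=m$. Condition \eqref{eq:occur} can hold only if no two letters $\N$ of $\E w\N$ are adjacent. Equivalently, $w$ splits, necessarily uniquely, into blocks $\E$ and $\N\E$. For such $w$, the condition prescribes which of $m+1,\dots,m+L$ are parts. The generating function is therefore $(-q;q)_\infty B_w(q,q^m)$, where
\[
B_w(q,x):=\prod_{i=1}^{L}\frac{(xq^i)^{e_i}}{1+xq^i}.
\]
This is admissible since $e_L\geq 1$. If $w$ has $s$ blocks $\E$ and $t$ blocks $\N\E$, then $L=s+t+1$ and $\sum e_i=t+1$. Thus
\[
B_w(1,x)=\frac{x^{t+1}}{(1+x)^{s+t+1}}=p\cdot(1-p)^sp^t,\qquad\text{where } p=\frac{x}{1+x}.
\]
The block lengths of $w$ run through all sequences of ones and twos with sum $h-1$. By \eqref{eq:walk}, the function $B_h:=\sum_wB_w$ is as required.

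\medskip
\underline{Odd parts}. Put $r=2m+\eps$ with $\eps\in\{0,1\}$. Condition \eqref{eq:occur} can hold only if $e_i=0$ whenever $\eps+i$ is even, that is, if each $\N$ of $w\N$ is preceded in $w\N$ by a number of letters $\E$ congruent to $\eps$ modulo $2$. Equivalently, $w=\E^{\eps}w'$, where $w'$ splits, again uniquely, into blocks $\N$ and $\E\E$. For odd $k$, requiring $f_k=e$ multiplies the last product in \eqref{eq:euler} by $q^{ke}(1-q^k)$, and requiring $f_k\geq e$ multiplies it by $q^{ke}$. For such $w$, the generating function is therefore $(-q;q)_\infty A_{\eps,w}(q,q^m)$, where
\[
A_{\eps,w}(q,x):=\prod_{i=1}^{L}\bigl(x^2q^{\eps+i}\bigr)^{e_i}
\prod_{\substack{1\leq i<L\\ \eps+i\text{ odd}}}\bigl(1-x^2q^{\eps+i}\bigr).
\]
This is an admissible polynomial. If $w'$ has $s$ blocks $\N$ and $t$ blocks $\E\E$, then $\sum e_i=s+1$ and $L=1+\eps+2t$, so the second product has $t$ factors. Thus
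\[
A_{\eps,w}(1,x)=x^{2s+2}(1-x^2)^t=x^2\cdot(1-p)^sp^t,\qquad\text{where } p=1-x^2.
\]
The block lengths of $w'$ run through all sequences of ones and twos with sum $h-1-\eps$. By \eqref{eq:walk}, the function $A_h:=\sum_{\eps,w}A_{\eps,w}$ is as required.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

Set $Q(n)=S(n)=0$ for $n<0$. The next lemma is all that we need to know about the growth of $Q$. It is well known, and far more general results of this kind are due to Bateman and Erd\H{o}s \cite{BE}, but a direct proof takes only a few lines.

\begin{lemma}\label{lem:Q}
The function $Q$ is nondecreasing, and $Q(n)/S(n)\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Appending a part $1$ to a partition into odd parts shows that $Q(n)\leq Q(n+1)$.

A partition of $n$ into distinct parts with one part marked can be recovered from $n$ and the unmarked parts. Hence there are at most $S(n)$ such marked partitions. For any integer $K\geq1$, it follows that at most $S(n)/K$ partitions of $n$ into distinct parts have $K$ or more parts. At most $(n+1)^K$ have fewer, so
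\[
Q(n)\leq \frac{S(n)}{K}+(n+1)^K.
\]
Every subset of $\{1,\dots,\lfloor\sqrt n\rfloor\}$ has sum at most $n$, so $S(n)\geq2^{\lfloor\sqrt n\rfloor}$. Therefore $\limsup Q(n)/S(n)\leq1/K$ for every $K$.
\end{proof}

Consequently, $S(n)$ is shared evenly among arithmetic progressions.

\begin{lemma}\label{lem:prog}
For fixed integers $k\geq1$ and $c\geq0$, as $n\to\infty$ we have
\[
T_{k,c}(n):=\sum_{m\geq0}Q(n-c-km)\sim\frac{S(n)}{k}.
\]
\end{lemma}

\begin{proof}
By monotonicity, for every integer $j$,
\[
Q(j-k+1)+\dots+Q(j)\leq kQ(j)\leq Q(j+1)+\dots+Q(j+k).
\]
Take $j=n-c-km$. Summing the first inequality over $m\geq0$ and the second over $m\geq1$ gives
\[
S(n-c)\leq kT_{k,c}(n)\leq S(n-c)+kQ(n-c).
\]
Thus $-cQ(n)\leq kT_{k,c}(n)-S(n)\leq kQ(n)$, and Lemma \ref{lem:Q} applies.
\end{proof}

\section{Asymptotics for $a_h(n)$ and $b_h(n)$}\label{sec:asymp}

The following proposition replaces both Euler--Maclaurin summation and the circle method. We check it on monomials and then approximate by polynomials, in the spirit of Karamata's proof of the Hardy--Littlewood Tauberian theorem \cite{Kar}. For an analytic transfer principle for unrestricted partitions, see \cite{GKW}.

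\begin{proposition}\label{prop:transfer}
Every admissible function $F$ satisfies
\[
\lim_{n\to\infty}\frac{[F]_n}{S(n)}=I(F):=\int_0^1F(1,x)\,\frac{dx}{x}.
\]
\end{proposition}

\begin{proof}
Let $\Delta(F):=\limsup_{n\to\infty}\bigl|[F]_n/S(n)-I(F)\bigr|$. Both $[F]_n$ and $I(F)$ are linear in $F$, so $\Delta(F\pm G)\leq\Delta(F)+\Delta(G)$. It therefore suffices to show that $\Delta(F)=0$ when
\begin{equation}\label{eq:basic}
F=\frac{q^cx^k}{(-xq;q)_L}\qquad(k\geq1,\ c\geq0).
\end{equation}
The $m$th term on the right of \eqref{eq:bracket} is then $q^{c+km}$ times the generating function for partitions into distinct parts that avoid $m+1,\dots,m+L$. Also $I(F)=\int_0^1x^{k-1}(1+x)^{-L}dx$. Hence
\[
0\leq[F]_n\leq T_{k,c}(n)\qquad\text{and}\qquad0\leq I(F)\leq\frac1k,
\]
and both upper bounds are attained when $L=0$. By Lemma \ref{lem:prog}, we conclude that $\Delta$ vanishes on admissible polynomials, and that $\Delta(F)\leq1/k$ for every function \eqref{eq:basic}.

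Now let $F$ be as in \eqref{eq:basic}, and let $R$ be a positive even integer. Since $1+y$ divides $1-y^R$, the function
\[
G:=F\cdot\prod_{i=1}^{L}\bigl(1-(xq^i)^R\bigr)
\]
is an admissible polynomial. Expanding the product expresses $F-G$ as a signed sum of $2^L-1$ functions of the form \eqref{eq:basic}, each with exponent of $x$ greater than $R$. Therefore
\[
\Delta(F)\leq\Delta(G)+\Delta(F-G)\leq\frac{2^L-1}{R}.
\]
Letting $R\to\infty$ gives $\Delta(F)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
By Theorem \ref{thm:gf} and Proposition \ref{prop:transfer}, we have $a_h(n)/S(n)\to I(A_h)$ and $b_h(n)/S(n)\to I(B_h)$. The substitution $p=1-x^2$, with $x\,dx=-dp/2$, gives $I(A_h)=\alpha_h$. The substitution $p=x/(1+x)$, with $dx/x=dp/(p(1-p))$, gives $I(B_h)=\beta_h$. Both constants are positive, because $u_{-1}=0$ and $u_k>0$ on $[0,1)$ for $k\geq0$.
\end{proof}

\section{Evaluating $\alpha_h$ and $\beta_h$}\label{sec:constants}

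The closed form of the geometric series splits each constant into its limit and an alternating remainder. This reduces all the inequalities to the case $h=3$.

\begin{proof}[Proofs of Theorems \ref{thm:ineq} and \ref{thm:main}]
Inserting \eqref{eq:u} into \eqref{eq:constants}, we find that
\begin{equation}\label{eq:alternate}
\alpha_h=\log(2)+(-1)^hX_h,\qquad \beta_h=\frac{\log(3)}{2}-(-1)^hY_h,
\end{equation}
where
\[
X_h:=\frac12\int_0^1\frac{p^{h-1}(1-p)}{1+p}\,dp,\qquad
Y_h:=\int_0^{1/2}\frac{p^h}{1-p^2}\,dp.
\]
Both $X_h$ and $Y_h$ decrease strictly to $0$. Hence $\gamma_h=\alpha_h/\beta_h$ decreases strictly to $\log(4)/\log(3)$ along even $h$, and increases strictly to the same limit along odd $h$. In particular, $\gamma_h\geq\gamma_3$ for all $h\geq2$. Finally,
\[
\alpha_3=\frac12\int_0^1(2-2p+p^2)\,dp=\frac23,\qquad
\beta_3=\int_0^{1/2}\Bigl(\frac1{1-p}-p\Bigr)dp=\log(2)-\frac18.
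\]
Since $\log(2)<\frac34$, we have $\beta_3<\frac58<\alpha_3$, so $\gamma_3>1$. This proves Theorem \ref{thm:ineq}, and with it Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
The last step of the proof in \cite{CDH} describes $\alpha_h$ as increasing. By \eqref{eq:alternate}, it actually alternates around $\log(2)$. The consequence needed there, that $\alpha_h>\alpha_3$ for $h\geq4$, is correct and also follows from \eqref{eq:alternate}.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:growth}]
We use the formula of Hardy and Ramanujan \cite{HR} (see also \cite{Hagis}),
\[
Q(n)\sim\frac{e^{\pi\sqrt{n/3}}}{4\cdot3^{1/4}\,n^{3/4}}\qquad(n\to\infty).
\]
It shows that $M(n)-M(n-1)\sim\frac{\pi}{2\sqrt{3n}}M(n)\sim Q(n)$. Since $M(n)\to\infty$, summing gives $S(n)\sim M(n)$, and the asymptotic formulas follow from Theorem \ref{thm:asymp}.

The polynomials $u_k$ have integer coefficients, so $\alpha_h\in\mathbb Q$. Similarly, $u_{h-1}(p)/(1-p)$ differs from $u_{h-1}(1)/(1-p)$ by an element of $\mathbb Z[p]$, so $\beta_h\in u_{h-1}(1)\log(2)+\mathbb Q$. The value $u_{h-1}(1)$ is $0$ for even $h$ and $1$ for odd $h$.
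\end{proof}

\section{Final Remarks}\label{sec:final}

\subsection{Hooks in a random row}

By \eqref{eq:walk}, $u_k(p)$ is the probability that a walk starting at $0$ visits $k$, when its steps independently equal $2$ with probability $p$ and $1$ otherwise. This gives an informal explanation of the formula for $\beta_h$. In a partition into distinct parts, the hook numbers of a row, read from right to left, start at $1$. They increase by $2$ on entering column $j$ if $j$ is a part, and by $1$ if it is not. In Fristedt's model of independent multiplicities \cite{F}, the number $j$ is a part with probability $x/(1+x)$, where $x=q^j$, and this probability varies slowly with $j$ when $q$ is near $1$.

Theorem \ref{thm:asymp} gives a precise statement. Each row of a partition into distinct parts has exactly one hook of length $1$ and at most one of length $h$. Among all rows of all such partitions of $n$, the proportion containing a hook of length $h$ is therefore
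\[
\frac{b_h(n)}{b_1(n)}\longrightarrow\frac{\beta_h}{\log(2)}=\frac{1}{\log(2)}\int_0^{1/2}u_{h-1}(p)\,\frac{dp}{1-p}.
\]
This recovers the distinct-parts case of \cite[Corollary 6.2]{CDH} and exhibits the limit as an average of visiting probabilities.

\subsection{Further questions}

Our argument gives leading terms only, whereas the circle method can also supply lower-order terms. We have not tried to bound the thresholds $N_h$. Can the block decompositions of Section \ref{sec:gf} be used to build an injection that proves $a_h(n)\geq b_h(n)$ in a range close to the one suggested by the data of \cite{BBCFW}?

The criterion \eqref{eq:occur} applies to any family defined by conditions on individual multiplicities. Such families include those of \cite{BDG,Kim}, where hooks of length at most $3$ are compared. It would be interesting to know whether the corresponding walks are simple enough to decide those comparisons for every $h$.

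\end{document}
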